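# A short proof of asymptotic normality for the Whittle estimator of locally stationary Gaussian long-memory processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palma and Olea (2010) studied a block Whittle estimator for Gaussian processes with time-varying long memory and stated that it is consistent, asymptotically normal and efficient. This paper gives a short, self-contained proof. Because the reciprocal spectral density vanishes at frequency zero, the score is essentially a weighted sum of squared increments of the data. Parseval's identity bounds the contribution of each lag, and these bounds are summable. No kernel estimates or higher-order cumulants are needed, and a wider range of block lengths is allowed. An example shows that one regularity condition, used in the original proof but not listed with the original theorem, cannot be omitted.

## 1. Introduction

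Many time series are strongly dependent, and the strength of the dependence may itself change over time. Locally stationary models describe such data through a spectral density that evolves smoothly. For short-memory models, Dahlhaus (1997) proposed to average Whittle likelihoods over overlapping blocks. Palma and Olea (2010) extended this method to Gaussian long-memory processes, and Chan and Palma (2020) considered non-Gaussian noise.

The main difficulty is the pole of the spectral density at zero. For stationary series it has been handled by Fox and Taqqu (1986), Giraitis and Surgailis (1990) and Ben Hariz, Bui and Esstafa (2026), among others. In the locally stationary case the order of the pole also varies. Palma and Olea compute the variance of the score through successive approximations of fourfold frequency integrals, and then bound all its higher cumulants. Their argument relies on nine lemmas that are proved in a separate paper.

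We work in the time domain instead. Every symmetric matrix $(q_{st})$ satisfies

$$
\sum_{s,t}q_{st}Y_sY_t=\sum_s\Big(\sum_t q_{st}\Big)Y_s^2-\sum_{k\ge1}\sum_s q_{s,s+k}(Y_{s+k}-Y_s)^2. \tag{1.1}
$$

For the Whittle score, the row sums are small and the first term is negligible. In the second term, differencing cancels the pole. If $d$ is the local memory parameter, the weight of lag $k$ is about $k^{-1-2d}$, while the normalized sum of squared increments has standard deviation $O(k^{d})$. The product is summable, so the lags can be treated one at a time.

Several ingredients are familiar. Identity (1.1) is the usual formula for a Dirichlet form. Hosking (1996) observed that differences of sample autocovariances are asymptotically normal even under strong long memory, and the same effect of differencing underlies the theory of quadratic variations, as in Istas and Lang (1997). Tail conditions like that in our Lemma 2(ii) appear in Bardet and Surgailis (2013). Our consistency argument uses trigonometric approximation, as do Dahlhaus (1997) and Palma and Olea (2010). The contribution here is to apply (1.1) to the whole score, with a bound that is summable over the lags.

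Section 2 describes the model, the assumptions and the results, and gives two examples. Section 3 contains the proofs, and Section 4 some closing comments. Two auxiliary lemmas are proved in the Appendix.

## 2. Definitions and main results

### 2.1. Long-memory locally stationary processes

We observe the real Gaussian variables

$$
Y_{t,T}=\int_{-\pi}^{\pi}A^0_{t,T}(\lambda)e^{i\lambda t}\,dB(\lambda),\qquad t=1,\dots,T,
$$

where $B$ is a complex Brownian motion with $dB(-\lambda)=\overline{dB(\lambda)}$ and $E|dB(\lambda)|^2=d\lambda$. Local stationarity means that

$$
\sup_{t,\lambda}\big|A^0_{t,T}(\lambda)-A(t/T,\lambda)\big|\le K/T \tag{2.1}
$$

for a function $A$ with $A(u,-\lambda)=\overline{A(u,\lambda)}$. The time-varying spectral density is $f=|A|^2$. The stationary approximation at $u\in[0,1]$ is

$$
X_t(u)=\int_{-\pi}^{\pi}A(u,\lambda)e^{i\lambda t}\,dB(\lambda),
$$

and we put $\gamma(u,v,k)=\operatorname{cov}[X_k(u),X_0(v)]$.

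Throughout, $K$ denotes a constant whose value may change, and $\langle k\rangle=2+|k|$. Integrals without limits run over $\lambda\in[-\pi,\pi]$ and $u\in[0,1]$.

### 2.2. Estimation

Suppose that $f=f_{\theta_0}$ belongs to a family $\{f_\theta:\theta\in\Theta\}$ with $\Theta\subset\mathbb R^p$ compact. Write $T=S(M-1)+N$ and form $M$ blocks of length $N$ with shift $S$. Block $j$ is centered at $u_jT$, where $u_j=[S(j-1)+N/2]/T$.

Given a taper $h$, put $h_{jt}=h(s/N)$ if $t=S(j-1)+s+1$ with $0\le s<N$, and $h_{jt}=0$ for all other integers $t$. With $H=\sum_{s=0}^{N-1}h(s/N)^2$, the periodogram of block $j$ is

$$
I_j(\lambda)=\frac1{2\pi H}\Big|\sum_t h_{jt}Y_{t,T}\,e^{-i\lambda t}\Big|^2 .
$$

The estimator $\widehat\theta_T$ minimizes over $\Theta$ the function

$$
\mathcal L_T(\theta)=\frac1{4\pi M}\sum_{j=1}^M\int\Big\{\log f_\theta(u_j,\lambda)+\frac{I_j(\lambda)}{f_\theta(u_j,\lambda)}\Big\}\,d\lambda .
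$$

### 2.3. Assumptions

Let $w_\theta=1/f_\theta$, with $w_\theta(u,0)=0$, and let $\nabla$ denote the gradient in $\theta$.

**A1.** (a) For some $\delta>0$, and all $\theta$, $u$ and $\lambda\ne0$,

$$
0<f_\theta(u,\lambda)\le K|\lambda|^{-2d_\theta(u)},\qquad \delta\le d_\theta(u)\le\tfrac12-\delta .
$$

The functions $w_\theta$, $\nabla w_\theta$ and $\nabla^2w_\theta$ are continuous in $(\theta,u,\lambda)$.

(b) The function $d=d_{\theta_0}$ is Lipschitz. The map $u\mapsto A(u,\cdot)\in L^2[-\pi,\pi]$ has two bounded derivatives, and

$$
|\gamma(u,v,k)|\le K\langle k\rangle^{d(u)+d(v)-1}. \tag{2.2}
$$

(c) For each component $\phi$ of $\nabla w_{\theta_0}$, the Fourier coefficients $c(u,k)=(2\pi)^{-1}\int\phi(u,\lambda)e^{ik\lambda}d\lambda$ satisfy

$$
|c(u,k)|\le K\langle k\rangle^{-1-2d(u)}\log\langle k\rangle. \tag{2.3}
$$

**A2.** The taper $h$ is nonnegative on $[0,1]$, not identically zero, symmetric about $1/2$, and has a bounded derivative.

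**A3.** As $T\to\infty$, we have $S/N\to0$, $\sqrt T\log^2N/N\to0$ and $N^4/T^3\to0$.

We also make explicit the usual conditions that Palma and Olea leave tacit: $f_\theta\ne f_{\theta_0}$ for $\theta\ne\theta_0$, the point $\theta_0$ is interior to $\Theta$, and the matrix $\Gamma(\theta_0)$ in (2.5) is nonsingular.

**Remark 2.1.** Palma and Olea phrase A1 in terms of asymptotic equivalences and differentiability, and then use it with uniform bounds. Parts (a) and (b) spell out that uniform reading.

Part (c) quantifies their requirement that $1/f_\theta$ be twice differentiable in $\lambda$, which can hold only for $\lambda\ne0$. It is the decay hypothesis of their Proposition 2, weakened by a logarithm, and their proof of normality applies that proposition to $\nabla w_{\theta_0}$. Example 2.2 shows that normality can fail without it.

Our A3 is weaker than theirs, which requires $\sqrt T/M\to0$ and $N^3\log^2N/T^2\to0$ in place of $N^4/T^3\to0$.

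**Example 2.1.** Condition (2.3) holds whenever

$$
|\partial_\lambda^m\phi(u,\lambda)|\le K\lambda^{2d(u)-m}\log(2\pi/\lambda),\qquad 0<\lambda\le\pi,\quad m=0,1,2. \tag{2.4}
$$

Indeed, bound $\int_0^{1/k}\phi\cos(k\lambda)\,d\lambda$ directly, and integrate by parts twice on $[1/k,\pi]$.

Consider now the locally stationary ARFIMA transfer function

$$
A(u,\lambda)=\frac{\sigma(u)}{\sqrt{2\pi}}\,\frac{Q(u,e^{-i\lambda})}{P(u,e^{-i\lambda})}\,(1-e^{-i\lambda})^{-d(u)} .
$$

Here $\sigma>0$, $0<d<1/2$, the polynomials $P$ and $Q$ have no zeros in the closed unit disc, and all coefficients are $C^2$ in $(\theta,u)$. Then $w_\theta$ is $|2\sin(\lambda/2)|^{2d_\theta(u)}$ times a positive function that is smooth in $\lambda$, which gives A1(a) and (2.4). The first two $u$-derivatives of $A$ are $O(|\lambda|^{-d(u)}\log^2(2\pi/|\lambda|))$. The moving average coefficients are $O(\langle j\rangle^{d(u)-1})$, which gives (2.2). Thus A1 holds.

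### 2.4. Main results

Define

$$
\Gamma(\theta)=\frac1{4\pi}\iint[\nabla\log f_\theta(u,\lambda)][\nabla\log f_\theta(u,\lambda)]'\,d\lambda\,du. \tag{2.5}
$$

**Theorem 2.1 (Consistency).** *Under A1(a), A1(b), A2 and A3, $\widehat\theta_T\to\theta_0$ in probability.*

**Theorem 2.2 (Normality).** *Under A1–A3, $\sqrt T(\widehat\theta_T-\theta_0)\to N[0,\Gamma(\theta_0)^{-1}]$ in distribution.*

**Theorem 2.3 (Efficiency).** *Under A1–A3, the information $\Gamma_T=T\operatorname{Var}[\nabla\mathcal L_T(\theta_0)]$ converges to $\Gamma(\theta_0)$. Hence the limiting covariance in Theorem 2.2 is the inverse of the limiting information.*

**Remark 2.2.** Theorem 2.3 is Fisher efficiency in the sense in which Palma and Olea prove it, with information measured by the Whittle score. We make no claim about the exact Gaussian likelihood, since (2.1) does not control the derivatives of $A^0_{t,T}$ in $\theta$.

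### 2.5. Illustration

The next example plays no part in the proofs. It shows that A1(c) cannot simply be deleted.

**Example 2.2.** Let $z=|2\sin(\lambda/2)|$, $\Theta=[-1,1]$ and $\theta_0=0$. Consider the stationary model with $A^0_{t,T}=A=f^{1/2}$ and

$$
w_\theta=z^{0.8}\big\{1+\tfrac12z^{0.1}\arctan(\theta z^{-0.2})\big\}.
$$

All our conditions on the model hold with $d=0.4$, except A1(c).

The conditions printed by Palma and Olea hold as well. We have $f_\theta\sim|\lambda|^{-0.8}$ and $|\nabla\log f_\theta|\le K|\lambda|^{-0.1}$, and $w_\theta$ is smooth for $\lambda\neq0$. The difference $f_\theta-z^{-0.8}$ is $O(|\lambda|^{-0.7})$ with derivative $O(|\lambda|^{-1.7})$. Splitting at $1/k$ as above shows that its Fourier coefficients are $O(k^{-0.3})$, so the covariances are asymptotic to a multiple of $k^{-0.2}$.

Take $h\equiv1$, $N\sim\sqrt T\log^3T$ and $S\sim T^{1/4}$, which both versions of A3 allow. Here $\nabla w_0=z^{0.7}/2$. By the formula for fractional noise covariances (Brockwell and Davis, 1991, Section 13.2), its coefficients $c(k)$, $k\neq0$, are negative and of exact order $|k|^{-1.7}$. The covariances $\gamma(k)$ at $\theta_0$ are positive and of exact order $\langle k\rangle^{-0.2}$. By (3.5) and (3.8) below,

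$$
4\pi E\,\nabla\mathcal L_T(0)=-\sum_kc(k)\gamma(k)\min(|k|/N,1)\ge N^{-0.9}/K .
$$

Thus $F=\sqrt T\,\nabla\mathcal L_T(0)$ satisfies $EF^2\to\infty$. A quadratic polynomial in Gaussian variables obeys $EF^4\le81(EF^2)^2$, so the Paley–Zygmund inequality shows that $F$ is not tight. Relation (3.9), whose proof does not use A1(c), then shows that $\sqrt T\,\widehat\theta_T$ is not tight either.

## 3. Proofs

Write $Y_t=Y_{t,T}$, $d_t=d(t/T)$ and $\|\xi\|_2=(E\xi^2)^{1/2}$, and take $T$ large. By (2.1) and A1(b),

$$
\|Y_t-X_t(u)\|_2\le K\big(T^{-1}+|t/T-u|\big), \tag{3.1}
$$

and hence, by (2.2),

$$
|\operatorname{cov}(Y_s,Y_t)|\le K\langle s-t\rangle^{d_s+d_t-1}. \tag{3.2}
$$

Since $d$ is Lipschitz and $N\log N/T\to0$,

$$
x^{d(u)}\le Kx^{d(v)}\qquad\text{if } |u-v|\le N/T \text{ and } 1\le x\le2N. \tag{3.3}
$$

By A2, $H\sim N\int_0^1h^2$ and each sequence $(h_{jt})_{t\in\mathbb Z}$ has total variation at most $K$. Therefore

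$$
\sum_t|h_{j,t+k}-h_{jt}|\le K\min(|k|,N). \tag{3.4}
$$

For a real continuous function $\phi(u,\lambda)$ that is even in $\lambda$, put

$$
J_T(\phi)=\frac1M\sum_{j=1}^M\int\phi(u_j,\lambda)I_j(\lambda)\,d\lambda,\qquad J(\phi)=\iint\phi f\,d\lambda\,du .
$$

In terms of the Fourier coefficients $c(u,k)$ of $\phi$,

$$
\int\phi(u_j,\lambda)I_j(\lambda)\,d\lambda=\frac1H\sum_{s,t}c(u_j,s-t)h_{js}h_{jt}Y_sY_t. \tag{3.5}
$$

We call $\phi$ *admissible* if, in addition, it satisfies (2.3) and $\phi(u,0)=0$ for all $u$. In that case $\sum_kc(u,k)=0$.

### 3.1. Propositions

The three propositions assume A1(a), A1(b), A2 and A3.

**Proposition 1.** *Let $\mathcal C$ be a set of continuous functions, even in $\lambda$, that is compact in the supremum norm. Then $\sup_{\phi\in\mathcal C}|J_T(\phi)-J(\phi)|\to0$ in probability.*

*Proof.* First let $\phi=a(u)\cos(k\lambda)$ with $a$ continuous. Then (3.5) equals $a(u_j)H^{-1}\sum_th_{jt}h_{j,t+k}Y_tY_{t+k}$. By (3.1) and (3.4), its mean is $a(u_j)\gamma(u_j,u_j,k)+o(1)$. By (3.2) and the Gaussian fourth-moment formula, its variance is $O(N^{-1}\sum_{|n|\le N}\langle n\rangle^{-4\delta})=o(1)$. Both estimates are uniform in $j$, so averaging gives $J_T(\phi)\to J(\phi)$ in mean square.

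For any $\varepsilon>0$, every member of $\mathcal C$ is uniformly within $\varepsilon$ of one of finitely many linear combinations of such functions. Since $|J_T(\phi)|\le J_T(1)\sup|\phi|$, the same bound holds for $J$, and $J_T(1)\to J(1)$, the result follows. ∎

**Proposition 2.** *If $\phi$ is admissible, then, uniformly in $j$,*

$$
E\int\phi(u_j,\lambda)\{I_j(\lambda)-f(u_j,\lambda)\}\,d\lambda=O\Big(\frac{\log^2N}N+\frac{\sqrt N}T+\frac{N^2}{T^2}\Big)=o(T^{-1/2}).
$$

*Proof.* Drop $j$ and $u_j$ from the notation, and let $\tau_t=t/T-u_j$. Within the block, Taylor's formula gives $Y_t=X_t+\tau_t\dot X_t$ up to an error of norm $O(N^2/T^2)$, where $\dot X_t$ is the mean-square derivative in $u$. Also $\int\phi f\,d\lambda=\sum_kc(k)\gamma(k)$. By (3.5), the expectation in the statement is therefore

$$
\sum_kc(k)\gamma(k)\Big(\frac1H\sum_th_th_{t+k}-1\Big)+2\operatorname{cov}\Big(\dot X_0,\sum_{|k|<N}b_kX_k\Big)+O\Big(\frac{N^2}{T^2}\Big),
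$$

where $b_k=c(k)H^{-1}\sum_t\tau_th_th_{t+k}$.

By (2.2), (2.3) and (3.4), the first term is at most

$$
K\sum_k\langle k\rangle^{-2}\log\langle k\rangle\,\min(|k|/N,1)\le K\frac{\log^2N}{N}.
$$

The symmetry of $h$ gives $\sum_t\tau_th_t^2=O(N/T)$. Hence, by (3.4), $|b_k|\le K|c(k)|\langle k\rangle/T\le K\langle k\rangle^{-d}/T$. It follows that

$$
\Big\|\sum_{|k|<N}b_kX_k\Big\|_2^2\le\sum_{|k|<N}b_k^2\sum_{|n|<2N}|\gamma(n)|\le K\,\frac{N^{1-2d}}{T^2}\,N^{2d}=K\frac N{T^2}.
$$

The Cauchy–Schwarz inequality now bounds the second term by $K\sqrt N/T$. ∎

**Proposition 3.** *Let $\phi$ be admissible and $\sigma^2=4\pi\iint\phi^2f^2\,d\lambda\,du$. Then $T\operatorname{Var}J_T(\phi)\to\sigma^2<\infty$, and $\sqrt T\,[J_T(\phi)-EJ_T(\phi)]\to N(0,\sigma^2)$ in distribution.*

*Proof.* By (3.5), $TJ_T(\phi)=\sum_{s,t}q_{st}Y_sY_t$, where

$$
q_{st}=\frac T{MH}\sum_jh_{js}h_{jt}\,c(u_j,s-t). \tag{3.6}
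$$

Let $r_s=\sum_tq_{st}$. Identity (1.1) gives $TJ_T(\phi)=U-V$, with

$$
U=\sum_sr_sY_s^2,\qquad V=\sum_{k\ge1}V_k,\qquad V_k=\sum_sq_{s,s+k}(Y_{s+k}-Y_s)^2,
$$

and $V_k=0$ for $k\ge N$. We use repeatedly that $\operatorname{cov}(\xi^2,\eta^2)=2\operatorname{cov}(\xi,\eta)^2$ for centered jointly Gaussian variables.

*Step 1: $U$ is negligible.* We have $\operatorname{Var}U=2\sum_{s,t}r_sr_t\operatorname{cov}(Y_s,Y_t)^2$. By (3.2) and Lemma 1(iii), the pairs with $|s-t|>N$ contribute at most

$$
KN^{-2}\Big(\sum_s|r_s|N^{2d_s}\Big)^2\le K\frac{T^2\log^2N}{N^2}=o(T).
$$

For $|n|\le N$ we have $\langle n\rangle^{4d_s-2}\le KN^{2d_s-\delta}\langle n\rangle^{-1-\delta}$. So, by (3.2), (3.3) and Lemma 1(iii), the remaining pairs contribute at most

$$
K\sum_s|r_s|\sum_{|n|\le N}\langle n\rangle^{4d_s-2}\le KTN^{-\delta}\log N=o(T).
$$

It therefore suffices to prove that $\operatorname{Var}V/T\to\sigma^2$ and that $(V-EV)/\sqrt T\to N(0,\sigma^2)$.

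*Step 2: the variance of $V$.* Let $C_{kl}(s,t)=\operatorname{cov}(Y_{s+k}-Y_s,\,Y_{t+l}-Y_t)$. Then

$$
\operatorname{cov}(V_k,V_l)=2\sum_{s,t}q_{s,s+k}\,q_{t,t+l}\,C_{kl}(s,t)^2 .
$$

Lemmas 1(i) and 2(i) give the summable bound

$$
(\operatorname{Var}V_k)^{1/2}\le K\sqrt T\,k^{-1-\delta}\log\langle k\rangle. \tag{3.7}
$$

Now fix $k$, $l$ and $n$. If $s/T\to u\in(0,1)$, then $q_{s,s+k}\to c(u,k)$ by Lemma 1(ii), while (3.1) gives

$$
C_{kl}(s,s+n)\to\int f(u,\lambda)(e^{ik\lambda}-1)(e^{-il\lambda}-1)e^{-in\lambda}\,d\lambda .
$$

Put $g_k=f\,|e^{ik\lambda}-1|^2$. Since $g_k\le4f$ and $g_k\le Kk^{2d(u)}$, we have $\int g_k^2\,d\lambda\le Kk^{2d(u)}$. By Parseval's identity, the squares of the limits just displayed sum over $n$ to $2\pi\int g_kg_l\,d\lambda$. Use bounded convergence for $|t-s|\le m$ and Lemma 2(ii) for $|t-s|>m$, and let $m\to\infty$. This yields

$$
\frac1T\operatorname{cov}(V_k,V_l)\to4\pi\iint c(u,k)c(u,l)\,g_kg_l\,d\lambda\,du .
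$$

By (3.7), these limits may be summed over $k$ and $l$. The series $\sum_{k\ge1}c(u,k)g_k$ converges absolutely in $L^2(d\lambda\,du)$, and its sum is

$$
f(u,\lambda)\sum_{k\in\mathbb Z}c(u,k)(1-\cos k\lambda)=-\phi(u,\lambda)f(u,\lambda).
$$

Hence $\operatorname{Var}V/T\to\sigma^2<\infty$.

*Step 3: normality.* Represent $(Y_1,\dots,Y_T)$ as a linear image of a standard normal vector $Z$, so that $V_k=Z'G_kZ$ with $G_k$ symmetric. Let $\|\cdot\|$ denote the spectral norm.

For fixed $k$, the weights $q_{s,s+k}$ are bounded, so $\|G_k\|\le K\|C_{kk}\|$. The band $|s-t|\le m$ of the matrix $C_{kk}$ has norm $O(m)$. The rest has Frobenius norm at most $\sqrt{T(\varepsilon_m+o(1))}$, where $\varepsilon_m\to0$ by Lemma 2(ii). Thus $\|G_k\|=o(\sqrt T)$.

Moreover, $2\|G_k\|^2\le2\operatorname{tr}G_k^2=\operatorname{Var}V_k$. So (3.7) and dominated convergence give $\|\sum_kG_k\|=o(\sqrt T)$.

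After diagonalization, $V-EV=\sum_i\mu_i(Z_i^2-1)$ with independent standard normal $Z_i$, where $\max_i|\mu_i|=o(\sqrt T)$ and $2\sum_i\mu_i^2/T\to\sigma^2$. Therefore $\sum_i\mu_i^4=o(T^2)$, and Lyapunov's theorem finishes the proof. (If $\sigma=0$, Step 2 is enough.) ∎

### 3.2. Proof of theorems

*Proof of Theorem 2.1.* Let $\Lambda(\theta,u)=\int\log f_\theta(u,\lambda)\,d\lambda$. This function is continuous, because A1(a) gives $|\log f_\theta|\le K+|\log|\lambda||$. Since

$$
4\pi\mathcal L_T(\theta)=\frac1M\sum_j\Lambda(\theta,u_j)+J_T(w_\theta),
$$

Proposition 1 shows that $\mathcal L_T$ converges uniformly in probability to the continuous function

$$
\mathcal L(\theta)=\frac1{4\pi}\iint\big(\log f_\theta+f/f_\theta\big)\,d\lambda\,du .
$$

As $x-1-\log x>0$ for positive $x\ne1$, the only minimizer of $\mathcal L$ is $\theta_0$. Consistency follows because $\Theta$ is compact. ∎

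*Proof of Theorem 2.2.* Fix a closed ball $\mathcal B$ centered at $\theta_0$ in the interior of $\Theta$. We first justify differentiation of $\Lambda$, using the inequality of Glaeser (1963). For a sufficiently large constant $L$ and all $\theta\in\mathcal B$, $u$ and $\lambda$, Taylor's formula gives

$$
0\le w_{\theta-\nabla w_\theta/L}\le w_\theta-|\nabla w_\theta|^2/(2L).
$$

Thus $|\nabla\log f_\theta|^2\le2Lf_\theta$. Consequently

$$
\nabla^2\log f_\theta=[\nabla\log f_\theta][\nabla\log f_\theta]'-f_\theta\nabla^2w_\theta
$$

is bounded by the integrable function $K|\lambda|^{2\delta-1}$. We may therefore differentiate $\Lambda$ twice under the integral sign, and its derivatives are continuous in $(\theta,u)$. In particular,

$$
\nabla\mathcal L_T(\theta_0)=\frac1{4\pi M}\sum_j\int\nabla w_{\theta_0}(u_j,\lambda)\{I_j(\lambda)-f(u_j,\lambda)\}\,d\lambda. \tag{3.8}
$$

By Proposition 1, $\nabla^2\mathcal L_T(\theta)$ converges in probability, uniformly on $\mathcal B$, to

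$$
\frac1{4\pi}\iint\big(\nabla^2\log f_\theta+f\,\nabla^2w_\theta\big)\,d\lambda\,du .
$$

This limit is continuous in $\theta$ and equals $\Gamma(\theta_0)$ at $\theta_0$. By Theorem 2.1, $\nabla\mathcal L_T(\widehat\theta_T)=0$ with probability tending to one. Integrating the Hessian along the segment from $\theta_0$ to $\widehat\theta_T$ gives, on that event,

$$
-\nabla\mathcal L_T(\theta_0)=[\Gamma(\theta_0)+o_P(1)](\widehat\theta_T-\theta_0). \tag{3.9}
$$

For $a\in\mathbb R^p$, the function $\phi=a'\nabla w_{\theta_0}$ is admissible, by A1(c) and because $w_\theta(u,0)=0$ for every $\theta$. Also $\phi f=-a'\nabla\log f_{\theta_0}$. By (3.8) and Propositions 2 and 3, $\sqrt T\,a'\nabla\mathcal L_T(\theta_0)$ is asymptotically normal with mean zero and variance

$$
\frac{4\pi}{(4\pi)^2}\iint\phi^2f^2\,d\lambda\,du=a'\Gamma(\theta_0)a .
$$

The Cramér–Wold device and (3.9) complete the proof. ∎

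*Proof of Theorem 2.3.* With the same $\phi$, (3.8) and Proposition 3 give

$$
a'\Gamma_Ta=(4\pi)^{-2}\,T\operatorname{Var}J_T(\phi)\to a'\Gamma(\theta_0)a
$$

for every $a\in\mathbb R^p$. ∎

## 4. Final remarks

The proof uses only the $L^2$ consequence of (2.1), and it needs no smoothness of $A$ in $\lambda$. The taper need not vanish at the endpoints. Its only effect at the block boundaries is measured by the total variation bound (3.4). The memory parameter may range over any compact subset of $(0,1/2)$, and no distinction between $d<1/4$ and $d\ge1/4$ arises.

## Appendix

The two lemmas use the assumptions and notation of Proposition 3. Time indices range over the values for which the observations involved exist.

**Lemma 1.** *The weights (3.6) have the following properties.*

(i) $|q_{s,s+k}|\le K\langle k\rangle^{-1-2d_s}\log\langle k\rangle$.

(ii) *If $k$ is fixed and $s/T\to u\in(0,1)$, then* $q_{s,s+k}\to c(u,k)$.

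(iii) $|r_s|\le K$ *and* $\sum_s|r_s|N^{2d_s}\le KT\log N$.

*Proof.* Since $MS\sim T$, we have $T/(MH)\sim S/(N\int_0^1h^2)$. At most $N/S+1$ blocks contain $s$, and $q_{s,s+k}=0$ for $|k|\ge N$. So (i) follows from (2.3) and (3.3). Summing (i) over $k$ gives $|r_s|\le K$.

In (ii), eventually $N<s<T-N$. As $j$ runs over the blocks containing $s$, the weights $h_{js}$ are the values of $h$ on a grid of mesh $S/N\to0$ spanning $[0,1)$. For all but at most $|k|$ of these blocks, $h_{j,s+k}=h_{js}+O(|k|/N)$. Hence $(S/N)\sum_jh_{js}h_{j,s+k}\to\int_0^1h^2$. Also $c(u_j,k)\to c(u,k)$ uniformly over these blocks, which proves (ii).

Finally, $\sum_kc(u_j,k)=0$ implies

$$
r_s=\frac T{MH}\sum_jh_{js}\sum_{k\in\mathbb Z}c(u_j,k)(h_{j,s+k}-h_{js}).
$$

By (3.3), (3.4) and (2.3),

$$
\sum_s|r_s|N^{2d_s}\le\frac{KT}{MN}\sum_jN^{2d(u_j)}\sum_k|c(u_j,k)|\min(|k|,N)\le KT\log N. \qquad∎
$$

**Lemma 2.** (i) *For $1\le k<N$,*

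$$
\sum_{s,t}k^{-2d_s-2d_t}\,C_{kk}(s,t)^2\le KTk^{-2\delta}.
$$

(ii) *For fixed $k,l\ge1$, the numbers*

$$
\varepsilon_m=\limsup_{T\to\infty}\,\max_s\sum_{t:\,|t-s|>m}C_{kl}(s,t)^2
$$

*tend to zero as $m\to\infty$.*

*Proof.* Let $\zeta_u(\lambda)=A(u,\lambda)(e^{ik\lambda}-1)$. By A1(a),

$$
|\zeta_u(\lambda)|\le K|\lambda|^{-d(u)}\min(1,k|\lambda|)\le Kk^{d(u)} .
$$

Consider

$$
\rho_u(v,n)=\operatorname{cov}[X_k(u)-X_0(u),X_n(v)]=\int\zeta_u(\lambda)\overline{A(v,\lambda)}\,e^{-in\lambda}\,d\lambda .
$$

The fundamental theorem of calculus in $v$ gives

$$
\sup_v\rho_u(v,n)^2\le\beta_u(n)^2:=2\rho_u(0,n)^2+2\int_0^1[\partial_v\rho_u(v,n)]^2\,dv .
$$

The function $W(\lambda)=|A(0,\lambda)|^2+\int_0^1|\partial_vA(v,\lambda)|^2dv$ is integrable by A1(b). Parseval's identity therefore yields

$$
\sum_n\beta_u(n)^2=4\pi\int|\zeta_u|^2W\,d\lambda\le Kk^{2d(u)}. \tag{A.1}
$$

Write $\Delta_s=Y_{s+k}-Y_s$ and $\xi_s=X_{s+k}(s/T)-X_s(s/T)$. By stationarity and (3.1),

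$$
|\operatorname{cov}[\xi_s,X_t(v)]|\le\beta_{s/T}(t-s)\ \text{ for all } v,\qquad\|\Delta_s-\xi_s\|_2\le Kk/T. \tag{A.2}
$$

(i) By (A.2) and (3.1), both $|\operatorname{cov}(\xi_s,\xi_t)|$ and $|\operatorname{cov}(\xi_s,\Delta_t)|$ are at most

$$
p_{st}=\beta_{s/T}(t-s)+\beta_{s/T}(t-s+k)+K/T,
$$

and $\sum_tp_{st}^2\le Kk^{2d_s}$ by (A.1). Expanding $\operatorname{cov}(\Delta_s-\xi_s,\Delta_t-\xi_t)$ gives

$$
|C_{kk}(s,t)|\le2p_{st}+p_{ts}+Kk^2/T^2 .
$$

The sum in (i) is therefore at most

$$
Kk^{-2\delta}\Big(\sum_sk^{-2d_s}\sum_tp_{st}^2+\frac{N^4}{T^2}\Big)\le KTk^{-2\delta},
$$

where the last step uses $N^4/T^3\to0$.

(ii) For fixed $k$, the functions $\zeta_u$ are uniformly bounded and $L^2$-continuous in $u$. Hence each term of the series in (A.1) is continuous in $u$, and so is its sum, by dominated convergence. By Dini's theorem, the series converges uniformly on $[0,1]$. The claim follows, because (A.2) and (3.1) give

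$$
|C_{kl}(s,t)|\le\beta_{s/T}(t-s)+\beta_{s/T}(t-s+l)+Kk/T. \qquad∎
$$
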